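\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2. ---}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\NCL}{\mathcal{NC}_{L^2}}
\newcommand{\NCH}{\mathcal{NC}_{H^2}}

\title{Null-controllable states of the half-heat equation:\\
exact description, cost, and dependence on time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartmann and Koenig proved that the states of the half-heat equation on the circle that can be
steered to zero from an arc do not depend on the control time. We prove this on every compact
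manifold and for every closed control set, and we find the exact small-time asymptotics of the
control cost. We describe the null-controllable states explicitly for Lipschitz control sets in
any dimension, and for all closed sets in the case of the positive frequencies on the circle. For an
arc, we show that both sides of the gap left by Hartmann and Koenig between a necessary and a
sufficient condition are strict. Finally, independence of time fails for general open sets: the
space of null-controllable states can increase strictly with time, and every positive number is
the minimal time of null-controllability from some dense open subset of the circle.
\end{abstract}

\section{Introduction}

\subsection{Setting}
Let $M$ be a smooth compact connected Riemannian manifold without boundary. We write
$|D|=\sqrt{-\Delta}$ and $S(t)=e^{-t|D|}$. For a measurable set $\omega\subset M$, the
\emph{$L^2$ system} is
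\begin{equation}\label{eq-L2}
(\partial_t+|D|)f=\mathbf 1_\omega u,\qquad f(0)=f_0\in L^2(M).
\end{equation}
On $M=\T=\R/2\pi\Z$, let $P_+$ be the projection on the frequencies $n\geq0$, let $P_-=I-P_+$, and
view the elements of $H^2=P_+L^2(\T)$ also as holomorphic functions on the unit disk $\D$.
Following~\cite{HK}, the \emph{$H^2$ system} is
\begin{equation}\label{eq-H2}
(\partial_t+|D|)f=P_+\mathbf 1_\omega u,\qquad f(0)=f_0\in H^2.
\end{equation}
Let $\NCL(\omega,T)$ and $\NCH(\omega,T)$ be the spaces of those $f_0$ for which some
$u\in L^2((0,T)\times\omega)$ gives $f(T)=0$, in \eqref{eq-L2} and \eqref{eq-H2} respectively. The
least norm of such a control is the \emph{cost}, denoted by $K_T(f_0)$ and $K_T^+(f_0)$
respectively. Null sets play no role, so a statement about closed sets also covers open sets whose
boundary has measure zero.

\subsection{Overview of the results}
Suppose that $\omega$ is an arc of $\T$. Hartmann and Koenig~\cite{HK} proved that neither space
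depends on $T$, and that $K_T^+(f_0)=O(T^{-3/2})$ as $T\to0$. They showed that every
$f_0\in\NCH(\omega,T)$ satisfies
\begin{equation}\label{eq-nec}
f_0=P_+g,\quad\text{where $g\in L^2(\T)$ vanishes outside $\omega$ and $P_-g\in W^{1/2,2}(\T)$},
\end{equation}
and that the converse holds if in addition
\begin{equation}\label{eq-suff}
\int_\omega\frac{|g(x)|^2}{\operatorname{dist}(x,\partial\omega)}\dd x<\infty.
\end{equation}
They left open whether \eqref{eq-nec} is sufficient and whether \eqref{eq-suff} is necessary.

We begin with the $H^2$ system. Let $\omega\subsetneq\T$ be closed, and let $I_k$ be the components
of its interior, with midpoints $c_k$. For $g\in L^2(\T)$ define $E(g)\in[0,\infty]$ by
\[
E(g)^2=\frac1\pi\sum_k\int_{-\infty}^0|\xi|\,
\bigg|\int_{-1}^1g\Big(c_k+\frac{|I_k|}\pi\arcsin y\Big)e^{-i\xi y}\dd y\bigg|^2\dd\xi .
\]

\begin{theorem}\label{th-H2}
Let $\omega\subsetneq\T$ be closed and $T>0$. Then $f_0\in\NCH(\omega,T)$ if and only if $f_0=P_+g$
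for some $g\in L^2(\T)$ that vanishes outside the interior of $\omega$ and satisfies $E(g)<\infty$.
This $g$ is unique, and
\begin{equation}\label{eq-cost-H2}
\max\big(E(g),\,T^{-1/2}\|S(T)g\|\big)\leq K_T^+(f_0)\leq E(g)+T^{-1/2}\|g\|.
\end{equation}
In particular $\NCH(\omega,T)$ is independent of $T$, and
\[
\lim_{T\to0}T^{1/2}K_T^+(f_0)=\|g\|,\qquad\lim_{T\to\infty}K_T^+(f_0)=E(g).
\]
\end{theorem}

For an arc, the condition missing from \eqref{eq-nec} can be read directly on $f_0$, and both
questions above have a negative answer.

\begin{theorem}\label{th-arc}
Let $\omega\subsetneq\T$ be a closed arc of positive length and
$\Sigma=\{re^{ix}:0<r<1,\ x\notin\omega\}$. Then $f_0\in\NCH(\omega,T)$ if and only if
\eqref{eq-nec} holds and $f_0'\in L^2(\Sigma)$. Moreover:
\begin{enumerate}
\item[(a)] some null-controllable state has $|g|=1$ a.e.\ on $\omega$, so that \eqref{eq-suff} fails;
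\item[(b)] some state that satisfies \eqref{eq-nec} is not null-controllable.
\end{enumerate}
\end{theorem}

The next two theorems concern the $L^2$ system in any dimension.

\begin{theorem}\label{th-L2}
Let $\omega\subsetneq M$ be closed. Then $\NCL(\omega,T)$ is independent of $T$. Each of its
elements can be written in exactly one way as
\begin{equation}\label{eq-ab}
f_0=b-|D|a,\quad\text{where $a\in W^{1,2}(M)$ and $b\in L^2(M)$ vanish outside $\omega$},
\end{equation}
and
\[
\lim_{T\to0}T^{3/2}K_T(f_0)=\sqrt{12}\,\|a\|.
\]
We have $a=0$ if and only if $f_0$ vanishes outside $\omega$, and in that case
$\lim_{T\to0}T^{1/2}K_T(f_0)=2\|f_0\|$.
\end{theorem}

\begin{theorem}\label{th-Lip}
Let $\omega\subsetneq M$ be closed, and assume that $O=M\setminus\omega$ has Lipschitz boundary.
Then $f_0\in\NCL(\omega,T)$ if and only if
\begin{enumerate}
\item[(i)] $f_0$ has the form \eqref{eq-ab},
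\item[(ii)] $b+|D|a\in W^{1/2,2}(M)$,
\item[(iii)] $S(\cdot)a\in W^{2,2}((0,1)\times O)$.
\end{enumerate}
\end{theorem}

One might now expect independence of time for every control set. This is false, even for open sets
that are arbitrarily close in measure to their closure.

\begin{theorem}\label{th-dep}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For every $T_*>0$ there is a dense open set $\omega\subset\T$ with
$|\T\setminus\omega|<\varepsilon$ such that
\[
\NCL(\omega,T)=L^2(\T)\iff\NCH(\omega,T)=H^2\iff T>T_*.
\]
\item[(b)] There is an open set $\omega\subset(-1,1)\subset\T$ with
$|\overline\omega\setminus\omega|<\varepsilon$ such that, for all $0<T<T'$,
\[
\NCL(\omega,T)\subsetneq\NCL(\omega,T')\quad\text{and}\quad\NCH(\omega,T)\subsetneq\NCH(\omega,T').
\]
\end{enumerate}
\end{theorem}

All the proofs use one device. A null control is written as the image, under an elliptic operator in
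$(t,x)$, of a function that vanishes for $t\geq T$. We call this function a \emph{lifting}. By
unique continuation it vanishes outside $\overline\omega$. When $\omega$ is closed, a lifting can
therefore be cut off in time without enlarging the control set.

\subsection{Discussion and examples}
\paragraph{Regular states}
In the setting of Theorem~\ref{th-Lip}, the null-controllable states in $W^{1/2,2}(M)$ are exactly
the functions $b-|D|a$ with $a\in W^{3/2,2}(M)$ and $b\in W^{1/2,2}(M)$ vanishing outside $\omega$.
Indeed, (ii) forces this regularity, which in turn implies (ii) and (iii). This extends
\cite[Corollary~1.9]{HK} to all dimensions. It also shows that both rates in Theorem~\ref{th-L2}
occur.

\paragraph{Cantor sets}
If $\omega\subset\T$ is closed with empty interior, Theorem~\ref{th-H2} gives
$\NCH(\omega,T)=\{0\}$, even if $|\omega|>0$. Applying this to $P_+f_0$ and $P_+\overline{f_0}$ gives
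$\NCL(\omega,T)=\{0\}$.

It follows that Theorem~\ref{th-Lip} needs some hypothesis on $\partial\omega$. Points have zero
$W^{1/2,2}$ capacity, so we can choose $\psi_j\geq0$, equal to $1$ near the $j$th point of a dense
sequence, with $\sum_j\|\psi_j\|_{W^{1/2,2}}$ small. Then $b=(1-\sum_j\psi_j)_+$ is a nonzero element
of $W^{1/2,2}(\T)$ whose support $\omega$ has empty interior. The state $f_0=b$ satisfies (i)--(iii)
with $a=0$, but it is not null-controllable. Remark~\ref{rk-closed} gives a less explicit
substitute for (iii) that is valid for every closed set.

\paragraph{Other control sets}
Averaging in the extra variables shows that Theorem~\ref{th-dep}(b), for the $L^2$ system, carries
over to $\omega\times\T^{d-1}\subset\T^d$. We do not characterize the measurable sets for which
independence of time holds.

\subsection{Bibliographical comments}
\paragraph{The half-heat equation}
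The lack of null-controllability from an arc is due to Koenig~\cite{Koenig}. The closest work to
ours is~\cite{HK}, which uses separation of singularities in Bergman spaces for independence of time,
and an inequality of Friedrichs to pass from the $H^2$ system to the $L^2$ system. We need neither.
That paper also contains two exact criteria for an arc, one through pseudo-Carleson measures and one
through a Dirichlet problem in an annular sector \cite[Theorem~1.10]{HK}. For a single arc, the
criterion of Theorem~\ref{th-H2} is a conformally transplanted form of the second one. What is new in
that theorem is the case of arbitrary closed sets and the estimate \eqref{eq-cost-H2}.

Alphonse and Koenig~\cite{AK} proved null-controllability in every positive time, for weakly
dissipative equations on $\R^d$, from sets that are thick enough at all scales. Positive minimal
times are known for other parabolic problems, such as pointwise control~\cite{Dolecki} and the
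Grushin equation~\cite{BCG}. We know of no earlier example for the half-heat equation.

\paragraph{Tools}
Theorem~\ref{th-arc} is akin to the description of the Cauchy transforms of the Bergman space of a
quasidisk as the Dirichlet space of its complement, due to Napalkov and Yulmukhametov;
see also Merenkov~\cite{Merenkov}. The operator $\partial_t^2+\Delta$ has been a tool in parabolic
control since Lebeau and Robbiano~\cite{LR}. Uniqueness in \eqref{eq-ab} is the classical
anti-locality of $|D|$; compare~\cite{SG}. The rates $T^{-1/2}$ and $T^{-3/2}$ are those of simple
and double integrators, as in Seidman~\cite{Seidman}. The doubly exponential scale in
Section~\ref{sec-dep} comes from Levinson's $\log\log$ theorem, and the appendix uses an argument in
the spirit of Domar~\cite{Domar}; see~\cite{Logunov} for an account of these ideas.

\subsection{Notations}
A norm without subscript is an $L^2$ norm, and $W^{s,2}$ denotes Sobolev spaces. Controls are
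extended by zero to $(0,\infty)\times M$. A prime on a function of $(t,x)$ is a time derivative. We
set $L=\partial_t^2+\Delta$. On the circle we set $D=-i\partial_x$ and $z=x+it$, so that
$\partial_t+D=-2i\partial_{\bar z}$, and $S(t)f_0(x)=f_0(e^{iz})$ for $f_0\in H^2$.

We use the following standard facts. The first two follow from an expansion in eigenfunctions. Let
$Q=(0,T)\times M$.
\begin{enumerate}
\item[(F1)] If $u\in L^2(Q)$, then $\int_0^tS(t-s)u(s)\dd s$ and $\int_t^TS(s-t)u(s)\dd s$ belong to
$W^{1,2}(Q)\cap C([0,T];W^{1/2,2})$.
\item[(F2)] If $h\in W^{1/2,2}(M)$, then $S(t)h\in W^{1,2}(Q)$ and $tS(t)h\in W^{2,2}(Q)$. If
$h\in W^{3/2,2}(M)$, then $S(t)h\in W^{2,2}(Q)$.
\item[(F3)] A solution of $LU=0$ on a connected open subset of $\R\times M$ that vanishes on a
nonempty open set vanishes identically~\cite{Aronszajn}.
\item[(F4)] If $O\subset M$ is open with Lipschitz boundary, there is a linear extension operator $X$
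that is bounded from $W^{k,2}(O)$ to $W^{k,2}(M)$ for $k=0,1,2$ simultaneously
(\cite[Chapter~VI, Theorem~5]{Stein} and a partition of unity).
\end{enumerate}

\section{The $H^2$ problem}

\subsection{Lifting of the controls}
\begin{lemma}\label{lem-lift1}
Let $\omega\subset\T$ be measurable. A control $u\in L^2((0,T)\times\omega)$ steers $f_0\in H^2$ to
zero in time $T$ if and only if there is $Y\in C([0,\infty);L^2(\T))$ with
\[
(\partial_t+D)Y=u,\qquad Y=0\text{ for }t\geq T,\qquad P_+Y(0)=f_0.
\]
Such a lifting $Y$ has the following properties.
\begin{enumerate}
\item[(1)] $Y-S(\cdot)f_0\in W^{1,2}((0,T)\times\T)$, $P_-Y(0)\in W^{1/2,2}(\T)$, and
$\sup_t\|Y(t)\|\leq\|f_0\|+2\sqrt T\|u\|$.
\item[(2)] $Y$ vanishes outside $\overline\omega$. If $\overline\omega\neq\T$, then $Y(0)$ is the
only $g\in L^2(\T)$ that vanishes outside $\overline\omega$ and satisfies $P_+g=f_0$.
\end{enumerate}
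\end{lemma}

\begin{proof}
The operator $D$ equals $|D|$ on the range of $P_+$ and $-|D|$ on the range of $P_-$. The conditions
on $Y$ therefore say that $P_+Y$ solves \eqref{eq-H2} and vanishes at time $T$, and that
$P_-Y(t)=-\int_t^\infty S(s-t)P_-u(s)\dd s$. This gives the equivalence, and (1) follows from (F1).

If $I$ is a component of $\T\setminus\overline\omega$, then $Y$ is holomorphic on
$(0,\infty)\times I$ and zero for $t>T$, so it vanishes there. Finally, two functions $g$ as in (2)
differ by the conjugate of an $H^2$ function that vanishes on an arc. Such a function is zero
\cite[Theorem~17.18]{Rudin}.
\end{proof}

\subsection{Closed control sets}
\begin{proof}[Proof of Theorem~\ref{th-H2}]
\step1{One half-strip}
Let $I$ be an interval of length $\ell$ and midpoint $c$, and let $\Pi=(0,\infty)\times I$. For
$h\in L^2(I)$, let $H_Ih(t)=e^{-tA}h$, where $A$ is the square root of $-\partial_x^2$ on $I$ with
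Dirichlet conditions. This function is harmonic in $\Pi$, it vanishes on the vertical sides, and
$\|H_Ih(t)\|\leq\|h\|$.

The map $\sigma(z)=\sin(\pi(z-c)/\ell)$ sends $\Pi$ conformally onto the upper half-plane. Let
$\tilde h(y)=h(c+\frac\ell\pi\arcsin y)$ for $|y|<1$, and $\tilde h=0$ elsewhere. The map
$h\mapsto\tilde h$ is bounded from $L^2(I)$ to $L^2(\R)$. The function $H_Ih$ is the Poisson integral
of $\tilde h$ composed with $\sigma$. This holds for $h\in C_c^\infty(I)$ by uniqueness of bounded
harmonic functions with given boundary values, and in general by density.

Put $\mathcal F\tilde h(\xi)=\int\tilde h(y)e^{-i\xi y}\dd y$. At height $s$, the Poisson integral has
Fourier transform $e^{-s|\xi|}\mathcal F\tilde h(\xi)$, and $\partial_s-i\partial_y$ multiplies this by
$\xi-|\xi|$. The $L^2$ norm of $\partial_{\bar z}$ of a function is conformally invariant, so
Plancherel's theorem gives
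\begin{equation}\label{eq-energy}
\|(\partial_t+D)H_Ih\|_{L^2(\Pi)}^2=\frac1\pi\int_{-\infty}^0|\xi|\,|\mathcal F\tilde h(\xi)|^2\dd\xi
\in[0,\infty].
\end{equation}

\step2{Sufficiency and upper bound}
Let $g$ be as in the statement. Put $H=H_{I_k}g$ on each $\Pi_k=(0,\infty)\times I_k$, and $H=0$
elsewhere. Then $H\in C([0,\infty);L^2)$, $H(0)=g$ and $\|H(t)\|\leq\|g\|$. Each $H_{I_k}g$ vanishes on
the sides of $\Pi_k$, so its extension by zero can be differentiated without boundary terms. Summing
over $k$ in the sense of distributions and using \eqref{eq-energy}, we see that $(\partial_t+D)H$
vanishes outside $\omega$ and has norm $E(g)$. Hence $Y=(1-t/T)_+H$ is a lifting, and its control has
norm at most $E(g)+T^{-1/2}\|g\|$.

\step3{Necessity}
Let $u$ steer $f_0$ to zero, let $Y$ be its lifting, and put $g=Y(0)$. By Lemma~\ref{lem-lift1},
$Y\in W^{1,2}((\eta,\infty)\times\T)$ for all $\eta>0$. For almost every $t$, the function
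$Y(t)\in W^{1,2}(\T)$ is continuous, so it vanishes on the closure of $\T\setminus\omega$. Thus it
vanishes outside $\bigcup_kI_k$ and belongs to each $W^{1,2}_0(I_k)$. By continuity in time, $g$
vanishes outside $\bigcup_kI_k$.

Let $\eta$ be such a time and $H_\eta=H_{I_k}Y(\eta)\in W^{1,2}(\Pi_k)$. Then
$Y(\cdot+\eta)-H_\eta\in W^{1,2}_0(\Pi_k)$. Since $\partial_z\partial_{\bar z}H_\eta=0$, the function
$\partial_{\bar z}H_\eta$ is orthogonal to $\partial_{\bar z}W^{1,2}_0(\Pi_k)$. Therefore
\[
\|(\partial_t+D)H_\eta\|_{L^2(\Pi_k)}\leq\|(\partial_t+D)Y(\cdot+\eta)\|_{L^2(\Pi_k)}
\leq\|u\|_{L^2(\Pi_k)}.
\]
Squaring and summing gives $E(Y(\eta))\leq\|u\|$. As $\eta\to0$, the Fourier transforms in the
definition of $E$ converge pointwise. Fatou's lemma gives $E(g)\leq\|u\|$.

\step4{The second lower bound}
For each $n\in\Z$, the equation for $Y$ gives
$\widehat g(n)=-\int_0^Te^{nt}\widehat u(t,n)\dd t$. Hence
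$e^{-2|n|T}|\widehat g(n)|^2\leq T\int_0^T|\widehat u(t,n)|^2\dd t$, and
$\|S(T)g\|\leq T^{1/2}\|u\|$. By Lemma~\ref{lem-lift1}, $g$ is unique and so does not depend on $u$.
This proves \eqref{eq-cost-H2}.
\end{proof}

\subsection{The case of an arc}
\begin{proof}[Proof of Theorem~\ref{th-arc}]
Let $O=\T\setminus\omega$, and let $\zeta_1,\zeta_2\in\partial\D$ be the endpoints of $\omega$. By
Theorem~\ref{th-H2} we may take $T=1$.

\step1{The criterion}
By conformal invariance, $f_0'\in L^2(\Sigma)$ if and only if
$S(\cdot)f_0\in W^{1,2}((0,1)\times O)$. If $f_0$ is null-controllable, this property and
\eqref{eq-nec} follow from Lemma~\ref{lem-lift1}, because $Y=0$ on $O$.

Conversely, assume both and put $V=S(\cdot)g$. By (F2),
$(\partial_t+D)V=(\partial_t+D)S(\cdot)P_-g$ belongs to $L^2((0,1)\times\T)$, and
$V\in W^{1,2}((0,1)\times O)$. Let $Z(t)=X(V(t)|_O)$, with $X$ as in (F4). Then
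$Z\in W^{1,2}((0,1)\times\T)$ and $Z(0)=0$. The function $(1-t)_+(V-Z)$ vanishes on $O$, and it is a
lifting with initial value $g$.

\step2{Proof of \textup{(a)}}
Consider the inner function
$\Theta(\zeta)=\exp\big(-\sum_{j=1,2}\frac{\zeta_j+\zeta}{\zeta_j-\zeta}\big)$. With
$d(x)=\operatorname{dist}(x,O)$, set
\[
Y(t,x)=(1-t)_+\,\Theta(e^{iz})\min(1,d(x)/t).
\]
The gradient of the last factor is $O(1/t)$, and it vanishes unless $x\in\omega$ and $d(x)\leq t$. At
such a point, if $t\leq1$, one of the endpoints satisfies $|\zeta_j-e^{iz}|\leq2t$. Hence
\[
|\Theta(e^{iz})|\leq\exp\Big(-\frac{1-e^{-2t}}{4t^2}\Big)\leq e^{-1/(8t)}.
\]
So $(\partial_t+D)Y$ is bounded, and $Y$ is a lifting with $Y(0)=\mathbf 1_\omega\Theta$.

\step3{Proof of \textup{(b)}}
For $\eta=re^{i\vartheta}$ with $0<\vartheta<2\pi$, let $\log\eta=\log r+i\vartheta$ and
\[
\Phi(\eta)=(1+\sqrt{-\eta})^{-2}\exp\Big(-\frac i{4\pi}\Big(\log\eta-\frac{3i\pi}4\Big)^2\Big),
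\]
where $\operatorname{Re}\sqrt{-\eta}>0$. This function is holomorphic in $\C\setminus[0,\infty)$, and
\[
|\Phi(\eta)|\asymp\frac{r^{\vartheta/(2\pi)-3/8}}{1+r},\qquad
\Big|\frac{\Phi'(\eta)}{\Phi(\eta)}\Big|\lesssim\frac{1+|\log r|}r .
\]
For small $r$ the second estimate is two-sided. We draw three consequences.
\begin{itemize}
\item In the upper half-plane, $|\Phi|\lesssim1+r^{-3/8}$.
\item In the lower half-plane, $|\Phi|\lesssim\min(r^{1/8},r^{-3/8})$, so $\Phi'$ is square integrable
there.
\item For $0.6\pi<\vartheta<0.7\pi$ and small $r$, we have $|\Phi'|\gtrsim1/r$, which is not square
integrable.
\end{itemize}

Let $\mu$ be a M\"obius map that sends $\D$ onto the upper half-plane and $\omega$ onto $[0,\infty]$.
The function $F=\Phi\circ\mu-\Phi(\mu(\infty))$ is holomorphic outside $\omega$ and vanishes at
infinity. By the first point, $f_0=F|_\D$ belongs to $H^2$. By the second, the boundary value $F_e$ of
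$F$ from outside the disk belongs to $W^{1/2,2}(\T)$, and $P_+F_e=0$. So $g=f_0-F_e$ vanishes on $O$,
and \eqref{eq-nec} holds. Near $0$, the set $\mu(\Sigma)$ is bounded by the negative real axis and by
an arc orthogonal to it, so it contains the small sector of the third point. Hence
$f_0'\notin L^2(\Sigma)$.
\end{proof}

\section{The $L^2$ problem}

\subsection{Lifting of the controls}
In this section, $\omega\subsetneq M$ is closed and $O=M\setminus\omega$.

\begin{lemma}\label{lem-lift2}
A control $u\in L^2((0,T)\times\omega)$ steers $f_0\in L^2(M)$ to zero in time $T$ if and only if
there is $U\in C([0,\infty);W^{1,2})\cap C^1([0,\infty);L^2)$ with
\[
LU=u,\qquad U=0\text{ for }t\geq T,\qquad U'(0)-|D|U(0)=f_0.
\]
Such a lifting $U$, with $a=U(0)$ and $b=U'(0)$, has the following properties.
\begin{enumerate}
\item[(1)] $b+|D|a\in W^{1/2,2}(M)$ and $U-S(\cdot)a\in W^{2,2}((0,T)\times M)$.
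\item[(2)] $U$ vanishes on $O$, and $(a,b)$ is the only pair that satisfies \eqref{eq-ab}.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1{The equivalence}
We have $L=(\partial_t+|D|)(\partial_t-|D|)$. Given $U$, the function $f=U'-|D|U$ therefore solves
\eqref{eq-L2} and vanishes at time $T$.

Conversely, let $f$ be the controlled solution, extended by zero for $t\geq T$. Put
\[
h(t)=-\int_t^\infty S(s-t)u(s)\dd s,\qquad U(t)=-\frac12\int_t^\infty(f+h)(s)\dd s .
\]
Since $(\partial_t-|D|)h=u$, we have $|D|(f+h)=(h-f)'$. Hence $U'=(f+h)/2$ and $|D|U=(h-f)/2$, and
both are continuous with values in $L^2$. Thus $U'-|D|U=f$ and $LU=u$.

\step2{Regularity}
For any lifting, $U'+|D|U$ solves $(\partial_t-|D|)h=u$ and vanishes for $t\geq T$, so it is the
function $h$ above. By (F1), $b+|D|a=h(0)\in W^{1/2,2}(M)$ and $h\in W^{1,2}((0,T)\times M)$. The
difference $R=U-S(\cdot)a$ equals $\int_0^tS(t-s)h(s)\dd s$. By (F1) applied to $|D|h$, the function
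$|D|R$ belongs to $W^{1,2}((0,T)\times M)$, and so does $R'=h-|D|R$. Hence
$R\in W^{2,2}((0,T)\times M)$.

\step3{Support and uniqueness}
If $O'$ is a component of $O$, then $LU=0$ on $(0,\infty)\times O'$ and $U=0$ for $t>T$. By (F3),
$U=0$ on $O'$ at all times. So $a$ and $b$ vanish on $O$.

For uniqueness, suppose that $a_1$ and $|D|a_1$ both vanish on $O$. Extend $S(t)a_1$ by zero to
$t<0$. Its Cauchy data vanish on $\{0\}\times O$, so it is annihilated by $L$ on the connected open
set $((0,\infty)\times M)\cup(\R\times O)$. By (F3) it is zero, and $a_1=0$.
\end{proof}

\subsection{Independence of time and cost of fast controls}
\begin{proof}[Proof of Theorem~\ref{th-L2}]
Let $f_0$ be null-controllable in some time, with control $u$ and lifting $U$. The representation
\eqref{eq-ab} and its uniqueness are given by Lemma~\ref{lem-lift2}. Uniqueness also shows that $a=0$
exactly when $f_0$ vanishes on $O$.

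\step1{Cutting off the lifting}
Let $\chi(s)=(1-s)_+^2(1+2s)$ and $T>0$. Since $\chi(0)=1$ and $\chi'(0)=0$, the function
$U_T=\chi(t/T)U$ has the same Cauchy data as $U$. It vanishes for $t\geq T$, and with $s=t/T$,
\begin{equation}\label{eq-cut}
LU_T=\chi(s)u+2T^{-1}\chi'(s)U'+T^{-2}\chi''(s)U .
\end{equation}
The right-hand side is square integrable and vanishes on $O$. Hence $f_0\in\NCL(\omega,T)$ for every
$T>0$.

\step2{Upper bounds}
As $T\to0$, the first two terms of \eqref{eq-cut} have norm $O(T^{-1/2})$. Since $U(t)\to a$ and
$\int_0^1\chi''^2=\int_0^1(12s-6)^2\dd s=12$, we get
$\limsup T^{3/2}K_T(f_0)\leq\sqrt{12}\|a\|$.

If $a=0$, take instead $\chi(s)=(1-s)_+^2$. The Cauchy data are again preserved. Uniformly for
$0\leq s\leq1$, we have $U'(Ts)=b+o(1)$ and $U(Ts)=Tsb+o(T)$ in $L^2(M)$. So
\[
LU_T=\chi(s)u+T^{-1}\big((6s-4)b+o(1)\big)\qquad(0<s<1).
\]
Since $\int_0^1(6s-4)^2\dd s=4$, we get $\limsup T^{1/2}K_T(f_0)\leq2\|b\|$.

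\step3{Lower bounds}
Let $u^T$ be any null control in time $T$. By uniqueness, its lifting has Cauchy data $(a,b)$. Denote
by an index $j$ the coefficients in an orthonormal eigenbasis of $|D|$, with eigenvalues $\lambda_j$.
If $\psi''=\lambda_j^2\psi$, two integrations by parts give
\[
\int_0^Tu_j^T(t)\psi(t)\dd t=a_j\psi'(0)-b_j\psi(0).
\]
Take $\psi(t)=\lambda_j^{-1}\sinh(\lambda_j(t-T/2))$, understood as $t-T/2$ if $\lambda_j=0$. As
$T\to0$, the right-hand side tends to $a_j$ and $\|\psi\|^2_{L^2(0,T)}\sim T^3/12$. By the
Cauchy--Schwarz inequality, $\liminf T^3\|u_j^T\|^2\geq12|a_j|^2$.

If $a=0$, take $\psi(t)=\cosh(\lambda_jt)-\frac3{2T}\lambda_j^{-1}\sinh(\lambda_jt)$. Then $\psi(0)=1$
and $\|\psi\|^2_{L^2(0,T)}\sim T/4$, so $\liminf T\|u_j^T\|^2\geq4|b_j|^2$. In both cases we sum over
$j$ and apply Fatou's lemma.
\end{proof}

\subsection{Description of the null-controllable states}
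\begin{proof}[Proof of Theorem~\ref{th-Lip}]
By Theorem~\ref{th-L2} we may take $T=1$. Necessity follows from Lemma~\ref{lem-lift2}, since $U=0$
on $O$. Conversely, assume (i)--(iii), and put
\begin{equation}\label{eq-V}
h_0=b+|D|a,\qquad V(t)=S(t)a+tS(t)h_0 .
\end{equation}
Then $V\in C([0,1];W^{1,2})\cap C^1([0,1];L^2)$ has Cauchy data $(a,b)$. By (F2), the function
$LV=-2|D|S(t)h_0$ is square integrable, and by (F2) and (iii), $V\in W^{2,2}((0,1)\times O)$.

Let $Z(t)=X(V(t)|_O)$, with $X$ as in (F4). Then $Z\in W^{2,2}((0,1)\times M)$ and $Z=V$ on $O$. Also
$Z(0)=Z'(0)=0$, because $a$ and $b$ vanish on $O$. With $\chi(t)=(1-t)_+^2(1+2t)$, the function
$U=\chi(V-Z)$ vanishes on $O$, has Cauchy data $(a,b)$, and satisfies $LU\in L^2$.
Lemma~\ref{lem-lift2} applies.
\end{proof}

\begin{remark}\label{rk-closed}
For an arbitrary closed set $\omega\subsetneq M$, the theorem holds with (iii) replaced by the
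following condition: the function $V$ of \eqref{eq-V} agrees on $(0,1)\times O$ with some
$Z\in W^{2,2}((0,1)\times M)$ such that $Z(0)=Z'(0)=0$. Sufficiency is proved as above. For necessity,
take $Z=V-U$.
\end{remark}

\section{Control sets for which the time matters}\label{sec-dep}

\subsection{Construction}
For $0<w<1$, let
\begin{equation}\label{eq-Fw}
F_w=\bigcup_{k\geq1}\bigcup_{j\in\Z}\big(2\pi j2^{-k}-w4^{-k},\ 2\pi j2^{-k}+w4^{-k}\big).
\end{equation}
This is a dense open subset of $\T$ of measure at most $2w$.

Fix $n_0\geq3$ such that $\sum_{n\geq n_0}4^{-n}<\varepsilon$. All indices $n$ below satisfy
$n\geq n_0$. Put $x_n=2^{-n}$ and $\ell_n=4^{-n}$, and define $J_n\subset\widetilde J_n\subset I_n$ by
\[
J_n=\{|x-x_n|\leq\ell_n/2\},\quad
\widetilde J_n=\{|x-x_n|\leq\ell_n/2+\ell_n^2\},\quad
I_n=\{|x-x_n|<2\ell_n\}.
\]
The intervals $I_n$ are disjoint and lie in $(0,1/2)$. Let $\Gamma=\{0\}\cup\bigcup_nJ_n$. Given
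numbers $\tau_n>0$, and $\omega_0=\T$ or $\omega_0=(-1,1)$, set
\begin{equation}\label{eq-omega}
w_n=\exp\big(-e^{\pi\tau_n/\ell_n}\big),\qquad
\omega=\omega_0\setminus\Big(\{0\}\cup\bigcup_n(J_n\setminus F_{w_n})\Big).
\end{equation}
The set $\omega$ is open and dense in $\omega_0$, and $|\omega_0\setminus\omega|<\varepsilon$. It
contains $\omega_0\setminus\Gamma$ and $I_n\cap F_{w_n}$, and $|\omega\cap J_n|\leq2w_n$. The constant
$w_n$ is chosen so that the poor observation in $J_n$ is forgotten after a time $\tau_n$.

Let $\theta\in C_c^\infty(-1,1)$ satisfy $0\leq\theta\leq1$ and $\theta=1$ on $[-1/2,1/2]$. We write
$\theta_n(x)=\theta((x-x_n)/\ell_n)$ and $\phi_n(x)=\theta((x-x_n)/(2\ell_n))$.

\subsection{Two estimates}
The first estimate gives observability.

\begin{lemma}\label{lem-obs}
Let $v=S(\cdot)v_0$, where $v_0$ is a real trigonometric polynomial, and assume that
$\|v\|_{L^2((0,T)\times\omega)}\leq1$. Put $p=\partial_zv$ and $\rho(t)=\min(t,T-t)$, and let $d(x)$
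be the distance from $x$ to the complement of $\omega_0\setminus\Gamma$. There is an absolute constant
$C_0\geq1$ such that, for $0<t<T$:
\begin{enumerate}
\item[(1)] $|v|\leq C_0\min(d,\rho)^{-1}$ and $|p|\leq C_0\min(d,\rho)^{-2}$ if
$x\in\omega_0\setminus\Gamma$;
\item[(2)] $|p|\leq C_0w_n^{-1}\min(\ell_n,\rho)^{-3}$ if $x\in\widetilde J_n$.
\end{enumerate}
Moreover, let $q_n=\log^+(\ell_n^4|p|/C_0)$. On $[\ell_n,T-\ell_n]\times\widetilde J_n$ we have
$q_n\leq e^{\pi\tau_n/\ell_n}$. For $\ell_n\leq t\leq t_1\leq T-\ell_n$ and $x\in\widetilde J_n$,
\begin{equation}\label{eq-PL}
q_n(t,x)\leq C\Big(e^{\pi(\tau_n-t)/\ell_n}
+e^{-\pi(t_1-t)/\ell_n}\max_{\widetilde J_n}q_n(t_1,\cdot)\Big),
\end{equation}
where $C$ depends only on $T$.
\end{lemma}

\begin{proof}
Item (1) is the interior estimate for harmonic functions. Item (2) follows from
Lemma~\ref{lem-domar}, applied in the disk of radius $\min(\ell_n,\rho(t))$ centered at $(t,x)$, which
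lies in $(0,T)\times I_n$. The first bound on $q_n$ follows from (2).

The function $p$ is holomorphic, so $q_n$ is subharmonic. At the endpoints of $\widetilde J_n$ we have
$d=\ell_n^2$. By (1), $q_n$ thus vanishes on the vertical sides of
$[\ell_n,t_1]\times\widetilde J_n$. In a half-strip of width $\tilde\ell$, the harmonic measure of the
base at height $s$ is at most
\[
\frac2\pi\arctan\frac1{\sinh(\pi s/\tilde\ell)}\leq2e^{-\pi s/\tilde\ell}.
\]
Here $\tilde\ell=\ell_n(1+2\ell_n)$, so $1/\tilde\ell\geq1/\ell_n-2$, and for $s\leq T$ this bound is
at most $2e^{2\pi T}e^{-\pi s/\ell_n}$. We apply it to the bottom and to the top of the rectangle, and
the maximum principle gives \eqref{eq-PL}.
\end{proof}

The second estimate gives obstructions. Let $G$ be an entire function of $z$, and let
$Y\in C([t_1,t_2];L^2(\T))$ satisfy $(\partial_t+D)Y=u\in L^2$. Since $(\partial_t+D)G=0$, an
integration by parts gives
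\begin{equation}\label{eq-id}
\frac{\mathrm d}{\mathrm dt}\int Y\theta_nG\dd x=\int u\,\theta_nG\dd x+\int Y(D\theta_n)G\dd x .
\end{equation}

\begin{lemma}\label{lem-test}
Let $u\in L^2((0,T)\times\omega)$ steer $f_0\in H^2$ to zero, with lifting $Y$. Assume that, for
$0\leq t\leq T$,
\[
|G|\leq1\quad\text{if }\ell_n/2\leq|x-x_n|\leq\ell_n,\qquad
|G|^2\leq1/w_n\quad\text{if }x\in J_n .
\]
Then, with $C$ depending only on $T$ and $\theta$,
\[
\Big|\int Y(0,x)\theta_n(x)G(0,x)\dd x\Big|\leq C\ell_n^{-1}(\|f_0\|+\|u\|).
\]
\end{lemma}

\begin{proof}
Integrate \eqref{eq-id} over $(0,T)$. Since $|\omega\cap J_n|\leq2w_n$, we have
$\|\theta_nG\|^2_{L^2((0,T)\times\omega)}\leq3T$. Also $|(D\theta_n)G|\leq C/\ell_n$, and $Y$ is
estimated by Lemma~\ref{lem-lift1}(1).
\end{proof}

\subsection{A minimal time}
\begin{proof}[Proof of Theorem~\ref{th-dep}(a)]
Take $\omega_0=\T$ and $\tau_n=T_*+1/n$. Null-controllability of the $L^2$ system implies that of the
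$H^2$ system, and it persists when the time increases. It is enough to prove that the first system is
null-controllable for $T>T_*$ and that the second is not for $T=T_*$.

\step1{Null-controllability for $T>T_*$}
By duality \cite[Theorem~2.44]{Coron} and density, it suffices to bound $\|v(T)\|$ uniformly for $v$ as
in Lemma~\ref{lem-obs}. Set
\[
\delta=\min\big(1,(T-T_*)/5\big),\quad t_0=T_*+2\delta,\quad t_1=T_*+4\delta,\quad
m=\max_\T|p(t_0,\cdot)|.
\]
The function $p$ is a polynomial in $e^{iz}$, so $|p|\leq m$ for $t\geq t_0$ by the maximum principle.

Let $n_1\geq1/\delta$, to be fixed later. For $n\geq n_1$ and $|t-t_0|\leq\delta$, we have
$\max(\ell_n,\tau_n)\leq t\leq t_1\leq T-\ell_n$ and $q_n(t_1,\cdot)\leq\log^+m$. So \eqref{eq-PL}
gives
\[
\log^+|p|\leq C(n+\log^+m)\quad\text{on }[t_0-\delta,t_0+\delta]\times J_n .
\]
For $n<n_1$ we use Lemma~\ref{lem-obs}(2). Outside $\Gamma$ we use Lemma~\ref{lem-obs}(1); the function
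$\log^+(1/d)$ is integrable on $\T\setminus\Gamma$, because the lengths of the components of this set
decay geometrically. The sub-mean value inequality for $\log^+|p|$ in disks of radius $\delta$ now
yields
\[
\log^+m\leq\frac1{\pi\delta^2}\int_{t_0-\delta}^{t_0+\delta}\int_\T\log^+|p|\dd x\dd t
\leq C(n_1)+C'\Big(\sum_{n\geq n_1}\ell_n\Big)\log^+m .
\]
The constants do not depend on $v$, and $C'$ does not depend on $n_1$. Taking $n_1$ large, we obtain
$m\leq C$.

Since $v$ is real, $|\partial_xv(t_0,\cdot)|\leq2m$. By Lemma~\ref{lem-obs}(1),
$|v(t_0,\pi)|\leq C$. Hence $\|v(T)\|\leq\|v(t_0)\|\leq C$.

\step2{No null-controllability for $T=T_*$}
Suppose that $\NCH(\omega,T_*)=H^2$. The closed graph theorem gives
$K_{T_*}^+(f_0)\leq C\|f_0\|$. Let
\[
G_n(z)=\exp\big(\ell_n^{-2}e^{-i\pi(z-x_n)/\ell_n}\big),\qquad
|G_n|=\exp\Big(\ell_n^{-2}e^{\pi t/\ell_n}\cos\frac{\pi(x-x_n)}{\ell_n}\Big).
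\]
For all real $t$, we have $|G_n|\leq1$ when $\ell_n/2\leq|x-x_n|\leq\ell_n$. For large $n$ we have
$2\ell_n^{-2}\leq e^{\pi/(n\ell_n)}$, so $|G_n|^2\leq1/w_n$ when $t\leq T_*$. Thus
Lemma~\ref{lem-test} applies.

Let $\varphi\in L^2(\T)$, and let $Y$ be the lifting of the optimal control of $P_+\varphi$. Then
$k=\varphi-Y(0)$ satisfies $P_+k=0$ and $\|k\|\leq C\|\varphi\|$. For $t\leq0$, the function $S(-t)k$
is annihilated by $\partial_t+D$, and its norm is at most $e^t\|k\|$. As $G_n$ is bounded for
$t\leq0$, we may integrate \eqref{eq-id} for this function over $(-\infty,0)$. This gives
$|\int k\,\theta_nG_n(0,\cdot)|\leq C\ell_n^{-1}\|k\|$. Adding the bound of Lemma~\ref{lem-test},
\[
\Big|\int\varphi\,\theta_nG_n(0,\cdot)\dd x\Big|\leq C\ell_n^{-1}\|\varphi\| .
\]
Since $\varphi$ is arbitrary, $\|\theta_nG_n(0,\cdot)\|\leq C/\ell_n$. But
$|\theta_nG_n(0,x)|\geq e^{1/(2\ell_n^2)}$ for $|x-x_n|\leq\ell_n/3$. This is a contradiction for
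large $n$.
\end{proof}

\subsection{Strict growth in time}
\begin{proof}[Proof of Theorem~\ref{th-dep}(b)]
Take $\omega_0=(-1,1)$, and let $(\tau_n)$ take every positive rational value infinitely often. Given
$0<T<T'$, choose a rational $\tau$ with $T<2\tau<T'$, and set
\[
\mathcal N=\{n:\tau_n=\tau,\ \ell_n\leq\tau\},\qquad f_0=\sum_{n\in\mathcal N}e^{-1/\ell_n}\phi_n .
\]
We prove that $f_0\in\NCL(\omega,T')$ and $P_+f_0\notin\NCH(\omega,T)$. This makes both inclusions
strict.

\step1{Time $T'$}
Let $v$ be as in Lemma~\ref{lem-obs} with $T'$ in place of $T$, and let $n\in\mathcal N$. Apply
\eqref{eq-PL} with $t_1=T'-\ell_n$ and $q_n(t_1,\cdot)\leq e^{\pi\tau/\ell_n}$. We obtain $q_n\leq C$,
that is $|p|\leq C\ell_n^{-4}$, on $[\tau,T'-\tau]\times\widetilde J_n$. On the vertical sides of this
rectangle, $|v|\leq C_0\ell_n^{-2}$. Integrating in $x$ gives $|v|\leq C\ell_n^{-3}$ in the whole
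rectangle.

Let $\beta$ be smooth, with $\beta=0$ on $[0,\tau]$ and $\beta(t)=t-T'$ on $[T'-\tau,T']$. By Green's
formula,
\[
\int\phi_n\,v(T')\dd x=\int_0^{T'}\!\!\int_{I_n}v\,(\beta''\phi_n+\beta\phi_n'')\dd x\dd t .
\]
Since $I_n\setminus J_n\subset\omega$, this part of $I_n$ contributes $O(\ell_n^{-2})$ by the
Cauchy--Schwarz inequality. On $J_n$ the bracket equals $\beta''$, which is supported in
$[\tau,T'-\tau]$, so $J_n$ also contributes $O(\ell_n^{-2})$. Sum over $n\in\mathcal N$. By linearity
and density,
\[
|\langle S(T')f_0,v_0\rangle|\leq C\|S(\cdot)v_0\|_{L^2((0,T')\times\omega)}
\qquad\text{for all }v_0\in L^2(\T).
\]
By the Hahn--Banach theorem, $S(T')f_0$ lies in the range of
$u\mapsto\int_0^{T'}S(T'-t)\mathbf 1_\omega u(t)\dd t$. Hence $f_0\in\NCL(\omega,T')$.

\step2{Time $T$}
Suppose that $P_+f_0$ is null-controllable in time $T$, with lifting $Y$. Since
$\overline\omega\neq\T$, Lemma~\ref{lem-lift1}(2) gives $Y(0)=f_0$. For $n\in\mathcal N$, let
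\[
G_n(z)=\exp\Big(\ell_n^{-2}\cos\frac{\pi(z-x_n-iT/2)}{\ell_n}\Big),
\]
so that
\[
|G_n|=\exp\Big(\ell_n^{-2}\cos\frac{\pi(x-x_n)}{\ell_n}\cosh\frac{\pi(t-T/2)}{\ell_n}\Big).
\]
Because $T/2<\tau$, the hypotheses of Lemma~\ref{lem-test} hold for large $n$. On the support of
$\theta_n$ we have $f_0=e^{-1/\ell_n}$. Hence
\[
\Big|\int\theta_nG_n(0,\cdot)\dd x\Big|\leq C\ell_n^{-1}e^{1/\ell_n}.
\]
By \eqref{eq-id} applied to the constant function $1$, this integral differs by $O(1)$ from
$\int\theta_nG_n(T/2,\cdot)\dd x$. The last integrand is nonnegative, and it is at least
$e^{1/(2\ell_n^2)}$ for $|x-x_n|\leq\ell_n/3$. Letting $n\to\infty$ in $\mathcal N$ gives a
contradiction.
\end{proof}

\appendix
\section{Harmonic functions observed on thin dense sets}

\begin{lemma}\label{lem-domar}
Let $B$ be a disk of radius $\rho\leq1$ and center $z_0$ in the $(t,x)$ plane, and let $v$ be harmonic
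near $\overline B$. Let $F_w$ be as in \eqref{eq-Fw}, and put $N=\|v\|_{L^2(B\cap\{x\in F_w\})}$. Then
$|\nabla v(z_0)|\leq Cw^{-1}\rho^{-3}N$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $m=\sup_{z\in B}\operatorname{dist}(z,\partial B)^2|v(z)|$, which is finite. Fix $z=x+it\in B$ and
put $d=\operatorname{dist}(z,\partial B)$. Choose $k\geq1$ such that $r=2\pi2^{-k}$ lies in
$(d/40,d/20]$. Let $J$ be an interval of the form $[jr,(j+1)r]$ that contains $x$, with midpoint $c$,
and let $Q=[t-5r,t+5r]\times J$. The $r$-neighborhood of $Q$ lies within distance $d/2$ of $z$.

On the horizontal sides of $Q$ we thus have $|v|\leq4m/d^2$. Every disk of radius $w4^{-k}$ centered
on a vertical side lies in $B\cap\{x\in F_w\}$. By the mean value property,
$|v|\leq Cw^{-1}d^{-2}N$ on the vertical sides. The harmonic function
\[
(t',x')\mapsto\frac{\sqrt2}{\cosh(5\pi/2)}\cos\frac{\pi(x'-c)}{2r}\cosh\frac{\pi(t'-t)}{2r}
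\]
is positive on $Q$, at least $1$ on the horizontal sides, and at most $1/8$ at $z$. The maximum
principle gives $d^2|v(z)|\leq Cw^{-1}N+m/2$. Taking the supremum over $z$, we get
$m\leq2Cw^{-1}N$. The interior gradient estimate in the concentric disk of radius $\rho/2$ finishes
the proof.
\end{proof}

\end{document}
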